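\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\rk}{rank}

\title{On Lagrangian Families and Gauss Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of Bai's theorem that, under a natural condition, a Lagrangian family on a projective hyper-Kähler manifold has trivial Abel-Jacobi map if its weight $1$ Hodge structures vary maximally. A primitive of the symplectic form turns the period map into the Gauss map of a submanifold of a vector space. If the Abel-Jacobi map is nontrivial, this submanifold is a cylinder, so its Gauss map is not an immersion. The proof uses neither the relative Albanese variety nor infinitesimal variations of Hodge structures.
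\end{abstract}

\section{Introduction}

Throughout, $X$ denotes a projective hyper-Kähler manifold of dimension $2n$, and $\sigma_X$ its holomorphic symplectic form~\cite{Beauville}. An irreducible $n$-dimensional subvariety of $X$ is called Lagrangian when $\sigma_X$ pulls back to zero on a desingularisation. We work in the setting of~\cite{Bai}.

\begin{defi}
A \emph{Lagrangian family} of $X$ is a pair of morphisms
\[
B\xleftarrow{\ p\ }\mathcal L\xrightarrow{\ q\ }X
\]
with the following properties: $B$ and $\mathcal L$ are smooth, connected and quasi-projective; $p$ is flat and projective; and for general $b\in B$, the restriction $j_b$ of $q$ to $L_b:=p^{-1}(b)$ is birational onto a Lagrangian subvariety.
\end{defi}

Such families serve as substitutes for Lagrangian fibrations, for instance in~\cite{VoisinLefschetz}. Motivated by a conjecture of Voisin on constant cycle subvarieties~\cite{VoisinCoisotrope}, Bai asked when the Abel-Jacobi map
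\[
\Psi\colon B\to J^{2n-1}(X),\qquad b\mapsto \Phi_X^n\bigl(q_*(L_b-L_0)\bigr)
\]
is trivial. Here $0\in B$ is a base point and $\Phi_X^n$ is Griffiths' Abel-Jacobi map on homologically trivial cycles of codimension $n$. The answer involves the following condition.
\begin{quote}
$\clubsuit$\quad The map $T_{B,b}\to H^0(L_b,\Omega_{L_b})$, $v\mapsto v\lrcorner\, q^*\sigma_X$, is bijective for general $b\in B$.
\end{quote}
By~\cite{VoisinLag}, it holds for the family of all small deformations of a smooth Lagrangian subvariety.

\begin{thm}[{\cite[Theorem 1]{Bai}}]\label{Main}
Suppose that a Lagrangian family satisfies $\clubsuit$ and has maximal variation in degree $1$, meaning that the local period map
\[
\mathcal P\colon b\mapsto H^{1,0}(L_b)\in Gr\bigl(h^{1,0}(L),H^1(L,\mathbb C)\bigr),
\]
with $L$ a reference smooth fiber, is an immersion at a general point of $B$. Then $\Psi$ is trivial.
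\end{thm}

Examples on generalized Kummer varieties show that maximality cannot be omitted~\cite[Section 4]{Bai}.

The proof in~\cite{Bai} has two parts. The first computes the differential of $\Psi$, using Serre duality and the Leray filtration, and reduces the theorem to the vanishing of $j_b^*$ on $H^{2n-1}(X)$. The second spreads out Poincaré divisors over a cover of the base, in order to carry $\sigma_X$ to the relative Albanese variety. From this it derives a symmetry of the differential of $\mathcal P$, akin to the cubic condition of Donagi and Markman~\cite{DonagiMarkman}, which excludes constant sub-Hodge structures of $H^1(L_b)$. The account in~\cite[Chapter 2]{BaiThesis} also goes through the relative Albanese variety, and we know of no other proof.

We keep Bai's reduction to $j_b^*$, and the use of hard Lefschetz to pass from degree $2n-1$ to degree $1$, but we replace both technical parts. The first becomes one application of Stokes' formula. For the second, we write $q^*\sigma_X=d\lambda$ near a fiber. The classes $[\lambda|_{L_b}]$ sweep out a submanifold of $H^1(L,\mathbb C)$ whose tangent spaces are the $H^{1,0}(L_b)$. If these spaces share a nonzero vector, the submanifold is a cylinder, and the tangent space of a cylinder is constant along its rulings. Thus we construct no auxiliary variety or algebraic cycle, prove no symmetry statement, and need no formula for the differential of $\Psi$ or of $\mathcal P$.

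The embedding in $H^1(L,\mathbb C)$ is not new. It is a complex version of action variables, or of the Lagrangian flux, and Hitchin~\cite[Section 3]{Hitchin} defined it for moduli spaces of smooth complex Lagrangian submanifolds. Its relation to the period map is familiar from integrable systems and special Kähler geometry~\cite{DonagiMarkman,Hitchin}. Our contribution is to apply it to Theorem~\ref{Main}, and we prove the one property of it that we need.

The same tools also give a statement without the maximality assumption.

\begin{prop}\label{Rank}
For a Lagrangian family satisfying $\clubsuit$ and a general $b\in B$,
\[
\rk d\Psi_b=\tfrac12\rk\bigl(j_b^*\colon H^{2n-1}(X,\mathbb C)\to H^{2n-1}(L_b,\mathbb C)\bigr)\leq\dim\ker d\mathcal P_b .
\]
\end{prop}

This is implicit in the computations of~\cite{Bai}, and contains both directions of the criterion~\cite[Proposition 1]{Bai}.

Section~\ref{SectionCriterion} contains the Stokes argument. Section~\ref{SectionGauss} contains the cylinder argument and completes the proof of Theorem~\ref{Main}. Section~\ref{SectionRank}, which is not needed for the theorem, proves Proposition~\ref{Rank}.

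\section{A Vanishing Criterion}\label{SectionCriterion}

In this section, we fix the notation and reduce Theorem~\ref{Main} to the vanishing of a restriction map.

Let $B^\circ\subset B$ be the dense open set over which $p$ is smooth, and put $\tau:=q^*\sigma_X$. This closed $2$-form vanishes on the general fiber, hence by continuity on every fiber over $B^\circ$. Let $U\subset B^\circ$ be a coordinate ball. By Ehresmann's theorem, $\mathcal L_U:=p^{-1}(U)$ is diffeomorphic to $U\times L$ over $U$, so restriction gives isomorphisms
\begin{equation}\label{Ident}
H^k(\mathcal L_U,\mathbb C)\cong H^k(L_b,\mathbb C),\qquad b\in U.
\end{equation}
We write $H^k$ for this common space. These are the identifications that define $\mathcal P$ on $U$. Under them, all the maps $j_b^*$ become the single map $q^*\colon H^k(X,\mathbb C)\to H^k$.

Recall the definition of the Abel-Jacobi map~\cite[Chapter 12]{Voisin}. One has
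\[
J^{2n-1}(X)=\bigl(F^{n+1}H^{2n+1}(X,\mathbb C)\bigr)^*/H_{2n+1}(X,\mathbb Z).
\]
For $b,c\in U$, let $\Gamma\subset\mathcal L_U$ be the preimage of the segment from $b$ to $c$, so that $\partial\Gamma=L_c-L_b$. Then $\Psi(c)-\Psi(b)$ is the class of the linear form $[\beta]\mapsto\int_\Gamma q^*\beta$, where $\beta$ runs over the closed $(2n+1)$-forms of types $(r,s)$ with $r\geq n+1$. We also use Griffiths' theorem that the Abel-Jacobi map of an algebraic family of cycles over a smooth connected base is holomorphic (see~\cite{Griffiths} and~\cite[Chapter 12]{Voisin}).

\begin{prop}[{cf.~\cite[Section 1]{Bai}}]\label{Criterion}
If $q^*\colon H^{2n-1}(X,\mathbb C)\to H^{2n-1}$ is zero for some ball $U$, then $\Psi$ is trivial.
\end{prop}

\begin{proof}
As $\sigma_X$ is nondegenerate, $\wedge\,\sigma_X^k\colon\Omega_X^{n-k}\to\Omega_X^{n+k}$ is an isomorphism of vector bundles for $1\leq k\leq n$. Hence $H^{n+k,s}(X)=\sigma_X^k\cup H^{n-k,s}(X)$. So $F^{n+1}H^{2n+1}(X,\mathbb C)$ has a basis represented by forms $\sigma_X\wedge\alpha$, with $\alpha$ a closed $(2n-1)$-form of pure type.

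By assumption, $q^*\alpha=d\mu$ for some form $\mu$ on $\mathcal L_U$. Since $\tau$ is closed and vanishes on the fibers, Stokes' formula gives
\[
\int_\Gamma q^*(\sigma_X\wedge\alpha)=\int_\Gamma d(\tau\wedge\mu)=\int_{L_c}\tau\wedge\mu-\int_{L_b}\tau\wedge\mu=0 .
\]
Thus $\Psi$ is constant on $U$. Being holomorphic, it is constant on $B$, and $\Psi(0)=0$.
\end{proof}

\section{Gauss Maps}\label{SectionGauss}

In this section, we identify the period map with a Gauss map and deduce Theorem~\ref{Main}. From now on we assume $\clubsuit$, and we choose $U$ so that the map in $\clubsuit$ is bijective at every point of $U$. Recall that $v\lrcorner\,\tau$ means $(\iota_{\tilde v}\tau)|_{L_b}$, where $\tilde v$ is a lift of $v$ along $L_b$. Any $C^\infty$ lift gives the same form, because $\tau|_{L_b}=0$. As usual we identify a real tangent vector with its $(1,0)$-part, which does not change its contraction with the $(2,0)$-form $\tau$.

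By (\ref{Ident}), $\tau$ is exact on $\mathcal L_U$. Write $\tau=d\lambda$, with $\lambda$ a complex $C^\infty$ form of degree $1$. The restriction of $\lambda$ to each fiber is closed, so we obtain a $C^\infty$ map
\[
f\colon U\to H^1,\qquad b\mapsto[\lambda|_{L_b}].
\]

\begin{lmm}[{cf.~\cite[Section 3]{Hitchin}}]\label{Gauss}
For every $b\in U$, the differential $df_b$ is injective with image $H^{1,0}(L_b)$.
\end{lmm}

\begin{proof}
View $v\in T_{B,b}$ as a constant vector field on $U$, and let $\tilde v=(v,0)$ on $\mathcal L_U\cong U\times L$. The derivative of $c\mapsto\lambda|_{L_c}$ along $v$ is the restriction of the Lie derivative of $\lambda$ along $\tilde v$. By Cartan's formula,
\[
df_b(v)=\bigl[(\iota_{\tilde v}\,d\lambda+d\,\iota_{\tilde v}\lambda)|_{L_b}\bigr]=[v\lrcorner\,\tau].
\]
The lemma now follows from $\clubsuit$.
\end{proof}

\begin{lmm}\label{Cylinder}
If $w\in H^1$ lies in $H^{1,0}(L_c)$ for all $c\in U$, then $df_b^{-1}(w)\in\ker d\mathcal P_b$ for every $b\in U$.
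\end{lmm}

\begin{proof}
By Lemma~\ref{Gauss}, $f$ embeds a neighborhood of $b$ as a submanifold $M\subset H^1$, and $T_{f(c)}M=\mathcal P(c)$. The constant vector field $w$ is tangent to $M$. So for small real $t$ its flow, the translation by $tw$, maps a neighborhood of $x:=f(b)$ in $M$ into $M$. The differential of a translation is the identity, whence $T_{x+tw}M=T_xM$. Thus $\mathcal P$ is constant along the curve $t\mapsto f^{-1}(x+tw)$, whose initial velocity is $df_b^{-1}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $h\in H^2$ be the class of an ample line bundle on $\mathcal L$. By the hard Lefschetz theorem, $h^{n-1}\colon H^1\to H^{2n-1}$ is an isomorphism which maps $H^{1,0}(L_c)$ onto $H^{n,n-1}(L_c)$ for every $c\in U$.

Let $a\in H^{n,n-1}(X)$, and write $q^*a=h^{n-1}w$ with $w\in H^1$. The class $q^*a$ has type $(n,n-1)$ on every fiber, so $w$ has type $(1,0)$ on every fiber. Lemma~\ref{Cylinder}, applied at a point where $d\mathcal P_b$ is injective, gives $w=0$. Hence $q^*$ vanishes on $H^{n,n-1}(X)$, and by conjugation on $H^{n-1,n}(X)$. It vanishes on the other Hodge components of $H^{2n-1}(X,\mathbb C)$ because $\dim L_b=n$. Proposition~\ref{Criterion} concludes the proof.
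\end{proof}

\section{Non-Maximal Variations}\label{SectionRank}

In this section, we keep the notation of Section~\ref{SectionGauss} and make no assumption on $\mathcal P$.

\begin{proof}[Proof of Proposition~\ref{Rank}]
Let $b\in U$ and $m:=\dim q^*H^{n,n-1}(X)=\dim q^*H^{n-1,n}(X)$, so that $j_b^*$ has rank $2m$ in degree $2n-1$. The classes $w$ in the preceding proof form a space of dimension $m$. Lemma~\ref{Cylinder} therefore gives $m\leq\dim\ker d\mathcal P_b$.

For a closed $(2n-1)$-form $\alpha$ on $X$, we have $\tau\wedge q^*\alpha=d(\lambda\wedge q^*\alpha)$, and so
\[
\int_\Gamma q^*(\sigma_X\wedge\alpha)=\int_L\bigl(f(c)-f(b)\bigr)\cup q^*[\alpha].
\]
In the basis used for Proposition~\ref{Criterion}, the coordinates of $d\Psi_b(v)$ are thus the numbers $\int_L df_b(v)\cup q^*[\alpha]$. For reasons of type, they vanish unless $\alpha$ has type $(n-1,n)$, and the classes $[\alpha]$ of that type form a basis of $H^{n-1,n}(X)$. Since $df_b$ maps onto $H^{1,0}(L_b)$, which is dual to $H^{n-1,n}(L_b)$, we get $\rk d\Psi_b=m$.
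\end{proof}

\end{document}
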